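\documentclass[11pt]{amsart}
\usepackage{amssymb, latexsym}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[One Pass in Random Order Mixes a Deck]
{One Pass in Random Order Mixes a Deck: A Sharp Criterion for Random Insertion Shuffles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Take each of $n$ cards out of a deck once and put it back in a random position. Pinsky showed that the deck stays far from uniform if the cards are taken from left to right. We prove that if they are taken in a uniformly random order, then this single pass mixes the deck, leaving a total variation distance of exact order $n^{-1/4}$. More generally, we treat an arbitrary schedule of moves applied to randomly labeled cards. If $m$ is the number of cards never moved and $v$ is an explicit effective length of the schedule, then the distance tends to $0$ if and only if $m^4/v\to0$, and to $1$ if and only if $m^4/v\to\infty$. In particular, the logarithm in the mixing time of the random to random insertion shuffle is due to the coupon collector's problem alone. This answers the question which motivated Pinsky's work.
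\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

We regard $\sigma\in S_n$ as a row of $n\ge2$ numbered cards. Thus $\sigma_j$ is the card in position $j$, and $\sigma^{-1}_c$ is the position of card $c$. To \emph{move} a card is to take it out and put it back in one of the $n$ positions, chosen uniformly and independently of everything else. Moving a uniformly chosen card over and over gives the random to random insertion shuffle, which mixes in order $n\log n$ moves.

Pinsky \cite{P} asked whether the logarithm appears only because it takes that long to choose nearly all of the cards, or whether there is a further obstruction. As the natural test he proposed the \emph{random order shuffle}, in which every card is moved exactly once, in a uniformly random order. Since that model seemed intractable, he took the cards from left to right instead, and found that the distance from uniformity tends to $1$.

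We analyze the random order shuffle, and then answer the question for every way of choosing the cards that treats all of them alike. Write $U_n$ for the uniform measure on $S_n$, and for a probability measure $q$ on $S_n$ put
$$
\|q-U_n\|_{\TV}=\frac12\sum_\sigma\Big|q(\sigma)-\frac1{n!}\Big|,\qquad
\chi^2(q)=n!\sum_\sigma q(\sigma)^2-1 .
$$
Recall that $4\|q-U_n\|_{\TV}^2\le\chi^2(q)$. The deck always starts from the identity, $\id$.

\begin{theorem}\label{onepass}
Let $q_n$ be the distribution of the deck after one random order shuffle. There are constants $c,C>0$ such that for all large $n$,
$$
c\,n^{-\frac14}\le\|q_n-U_n\|_{\TV}\le C\,n^{-\frac14}.
$$
\end{theorem}

We now turn to general rules. A \emph{schedule} is a sequence $a=(a_1,\dots,a_t)$ of elements of $[n]=\{1,\dots,n\}$, of any length $t\ge1$ and with repetitions allowed. Choose $g\in S_n$ uniformly at random and move the cards $g(a_1),\dots,g(a_t)$ in turn. Let $q_a$ be the distribution of the resulting deck, averaged over $g$. The schedule $(1,\dots,n)$ gives $q_n$. Any random sequence of cards which is independent of the insertion positions, and whose law is invariant under renumbering the cards, gives a mixture of the measures $q_a$.

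Two numbers govern $q_a$. The first is
$$
m=m(a)=\text{the number of elements of $[n]$ which do not occur in $a$},
$$
that is, the number of cards never moved. To define the second, put a unit of mass on each element of $[n]$. At step $s$, pick up all of the mass lying on $a_s$ and spread it evenly over $[n]$. The \emph{effective length} of the schedule is
$$
v=v(a)=\text{the total mass picked up in the $t$ steps}.
$$
An element carries mass at least $1$ when it first occurs. Also, a fraction $m/n$ of whatever is picked up is never picked up again. Hence
\begin{equation}\label{vbounds}
n-m\le v\le n^2/m .
\end{equation}
For the schedule $(1,\dots,t)$ one has $v=n\big((1+\frac1n)^t-1\big)$. For $t$ independent uniform choices, $v=t+O(\sqrt t)$ in probability; see \eqref{viid}.

\begin{theorem}\label{upper}
For every $A>0$ there is a constant $C_A$ such that, for all $n$ and all schedules with $m^4\le Av$,
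$$
\chi^2(q_a)\le C_A\Big(\frac{m^2}{\sqrt v}+\frac1{\sqrt n}\Big).
$$
In particular, there is an absolute constant $C$ such that every schedule which moves all of the cards satisfies $\|q_a-U_n\|_{\TV}\le Cn^{-\frac14}$.
\end{theorem}

By Theorem \ref{onepass}, the exponent $\frac14$ in the last statement cannot be improved. The quantity $m^2/\sqrt v$ is also the correct one.

\begin{theorem}\label{criterion}
For each $n$, let $a=a^{(n)}$ be a schedule for $n$ cards. Then, as $n\to\infty$,

\noindent i. $\|q_a-U_n\|_{\TV}\to0$ if and only if $m^4/v\to0$;

\noindent ii. $\|q_a-U_n\|_{\TV}\to1$ if and only if $m^4/v\to\infty$.
\end{theorem}

\begin{remark}
The criterion has a simple interpretation. A card that is never moved is pushed a distance of order at most $\sqrt v$ by the other cards. In a uniform deck, the number of cards within distance $\sqrt v$ of their starting positions fluctuates on the scale $v^{\frac14}$. The unmoved cards add about $m$ to this number. Theorem \ref{criterion} says that when this excess cannot be seen, no other trace of the initial order can be seen either.
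\end{remark}

The first consequence is a cutoff just before the end of the pass.

\begin{corollary}\label{window}
Stop the random order shuffle when $m_n$ cards remain to be moved, where $0\le m_n<n$. The total variation distance from $U_n$ tends to $0$ if and only if $m_n/n^{\frac14}\to0$, and it tends to $1$ if and only if $m_n/n^{\frac14}\to\infty$.
\end{corollary}

The second is a hitting time theorem for the random to random insertion shuffle.

\begin{corollary}\label{hitting}
Stop the random to random insertion shuffle at the first time when only $m_n$ cards have not been chosen, where $0\le m_n<n$. The total variation distance from $U_n$ tends to $0$ if $m_n/(n\log n)^{\frac14}\to0$, and it tends to $1$ if $m_n/(n\log n)^{\frac14}\to\infty$. If $m_n=0$, then it is at most $Cn^{-\frac14}$.
\end{corollary}

\begin{remark}
At time $\frac34n\log n-\frac14n\log\log n+cn$, the number of unchosen cards is about $e^{-c}(n\log n)^{\frac14}$. So the known cutoff time \cite{S,BN}, including its second term, is the time at which the coupon collector reaches the threshold of Theorem \ref{criterion}.
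\end{remark}

In Theorem \ref{onepass} the order of the moves is not revealed. With a second pass, the orders may be revealed as well.

\begin{corollary}\label{public}
For $g,g'\in S_n$, let $p_{g,g'}$ be the distribution of the deck after moving the cards $g(1),\dots,g(n),g'(1),\dots,g'(n)$. Then
$$
\frac1{(n!)^2}\sum_{g,g'}\|p_{g,g'}-U_n\|_{\TV}\le Cn^{-\frac14}.
$$
In particular, there is a fixed list of $2n$ cards to be moved which mixes the deck.
\end{corollary}

In section \ref{sec:walkers} we bound $\chi^2(q_a)$ in terms of a system of walkers that are killed when they collide. Theorems \ref{upper}, \ref{onepass} and \ref{criterion} are proved in sections \ref{sec:upper}, \ref{sec:onepass} and \ref{sec:criterion} respectively, and the corollaries in section \ref{sec:cor}.
\medskip

We close this section with a discussion of earlier work. After Pinsky's result on one left to right pass, Morris, Ning and Peres \cite{MNP} showed that order $\log n$ passes are needed, and suffice, when the same order is repeated and the initial deck is the worst one. Jonasson \cite{J} found the same order when the cards are renumbered from left to right before each pass. Those shuffles are not invariant under renumbering, and we do not study them here. We know of no earlier estimate for a single pass in random order.

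For the random to random insertion shuffle, the sharp lower bound is due to Subag \cite{S}. The matching upper bound is due to Bernstein and Nestoridi \cite{BN}, and rests on the eigenvalues found by Dieker and Saliola \cite{DS}. Hitting time theorems were proved for random transpositions by Jain and Sawhney \cite{JS}, and for star transpositions by Jain and Nestoridi \cite{JN}.

Our upper bound uses neither formulas for eigenvalues nor representation theory, which is why it applies to all schedules. Several ideas do come from this literature. The identity \eqref{replace} is a form of the commutation relation between insertion, deletion and replacement operators in \cite{DS}, and the filtration by subwords is in the spirit of Reiner, Saliola and Welker \cite{RSW}. The antisymmetrization in Lemma \ref{reduction} was suggested by the role of desarrangement tableaux in those papers. Detecting the unmoved cards by counting the cards near their starting positions is Subag's idea \cite{S}. The use of orthogonal polynomials for the motion of one card goes back to Uyemura-Reyes \cite{U}.

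\section{Subwords and Walkers}\label{sec:walkers}

Fix a schedule $a$, and let $a^*$ denote its reversal. We write $(n)_k=n(n-1)\cdots(n-k+1)$. The letter $C$ denotes constants which may change from line to line.

Let $P_c$ be the transition matrix for moving card $c$. It averages a function over the position of $c$, so it is symmetric. Put
$$
Q=Q_a=\frac1{n!}\sum_{g\in S_n}P_{g(a_1)}\cdots P_{g(a_t)}.
$$
Then $q_a=Q(\id,\cdot)$ and $Q^T=Q_{a^*}$. Since $Q$ commutes with renumbering the cards, its rows are rearrangements of one another. Therefore
\begin{equation}\label{trace}
1+\chi^2(q_a)=\Tr(QQ^T).
\end{equation}

We now introduce the walkers. In this context we call the elements of $[n]$ \emph{sites}, and we call a site \emph{active} if it occurs in $a$. At step $s$, a walker stays where it is unless it is at $a_s$. In that case it \emph{jumps} to a uniformly chosen site, possibly $a_s$ itself. A walker with a uniform starting site makes on average
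$$
h=v/n
$$
jumps, because the mass distribution in the definition of $v$ is $n$ times its law.

Let $I_k$ be the set of words $x=x_1\cdots x_k$ made of $k$ distinct elements of $[n]$. Start $k$ independent walkers from $x\in I_k$. We say that they \emph{survive} if no jump lands on a site which was occupied just before that step, the jumper's own site included. Let $M(x,y)$ be the probability that they survive and end at $y\in I_k$. For $c\in x$ and $b\notin x$, let $x^{c\to b}$ be the word $x$ with $c$ replaced by $b$. Then $M=M_{a_1}\cdots M_{a_t}$, where the nonzero entries of $M_c$ are
$$
M_c(x,x)=1\quad(c\notin x),\qquad M_c(x,x^{c\to b})=\frac1n\quad(c\in x,\ b\notin x).
$$
Define
$$
\overline M_a(x,y)=\frac1{n!}\sum_{g\in S_n}M(gx,gy),\qquad
T_k(a)=\sum_{(x,y)\in G_k}\overline M_a(x,y)^2 .
$$
Here $G_k$ is the set of pairs $(x,y)\in I_k\times I_k$ such that at least one of $y_1,y_2$ occurs in $x$ and at least one of $x_1,x_2$ occurs in $y$.

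\begin{lemma}\label{reduction}
One has $\chi^2(q_a)\le\sum_{k=2}^n\big(T_k(a)+T_k(a^*)\big)$.
\end{lemma}

\begin{proof}
For $x\in I_k$, let $1_x(\sigma)$ be the indicator that the cards $x_1,\dots,x_k$ appear in $\sigma$ in this order from left to right. Let $V_k$ be the span of these functions. For $u\in I_{k-1}$ and $c\notin u$, let $u^{c,j}$ be the word obtained by inserting $c$ into $u$ as the $j$-th letter. Then
\begin{equation}\label{insert}
\sum_{j=1}^k1_{u^{c,j}}=1_u .
\end{equation}
So $V_1\subset V_2\subset\cdots\subset V_n$. The space $V_1$ consists of the constants, and $V_n$ of all functions.

Let $k\ge2$. If $c\notin x$, then $P_c1_x=1_x$. If $c\in x$, and $x\setminus c$ denotes $x$ with $c$ deleted, then
\begin{equation}\label{replace}
P_c1_x=\frac1n\sum_{b\notin x}1_{x^{c\to b}}+\frac1n1_{x\setminus c}.
\end{equation}
Indeed, both sides vanish unless the cards of $x\setminus c$ are in order. If they are in order, then $c$ must be inserted in a specified one of the gaps which they determine. The number of available positions in that gap is one more than the number of cards $b\notin x$ lying in it.

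For a row vector $\phi$ indexed by $I_k$, let $\Phi(\phi)$ be the class of $\sum_x\phi(x)1_x$ in $V_k/V_{k-1}$. By \eqref{replace}, $P_c$ preserves every $V_k$ and $P_c\Phi(\phi)=\Phi(\phi M_c)$. Consequently
\begin{equation}\label{intertwine}
Q^T\Phi(\phi)=\Phi(\phi\overline M_a),\qquad Q\Phi(\phi)=\Phi(\phi\overline M_{a^*}).
\end{equation}

Let $\tau$ interchange the first two letters of a word. Let $\mathcal A$ be the space of vectors with $\phi(\tau x)=-\phi(x)$, and let $\Pi$ be the orthogonal projection onto $\mathcal A$. It commutes with $\overline M_a$ and $\overline M_{a^*}$.

We claim that $\Phi(\mathcal A)=V_k/V_{k-1}$. It suffices to show that a vector $\phi$ orthogonal to both $\mathcal A$ and $\ker\Phi$ is zero. Such a $\phi$ is symmetric in the first two letters, and by \eqref{insert} it satisfies
\begin{equation}\label{sumzero}
\sum_{j=1}^k\phi(u^{c,j})=0\qquad\text{for all }u\in I_{k-1},\ c\notin u .
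\end{equation}
Suppose that $\phi$ is symmetric in the first $r$ letters, where $2\le r<k$. The first $r$ terms of \eqref{sumzero} all equal $\phi(cu)$, and the remaining terms are symmetric in $u_1,\dots,u_r$. Hence $\phi$ is symmetric in the letters $2,\dots,r+1$, and so in the first $r+1$ letters. By induction $\phi$ is symmetric in all of the letters. Now \eqref{sumzero} gives $k\phi=0$, proving the claim.

By the claim and \eqref{intertwine}, the eigenvalues of $QQ^T$ on $V_k/V_{k-1}$, counted with multiplicity, are among those of $(\overline M_a\Pi)(\overline M_{a^*}\Pi)$. The sum of the moduli of the eigenvalues of a matrix is at most its trace norm. The trace norm of a product is at most the product of the Hilbert--Schmidt norms. Since the trace of $QQ^T$ on $V_1$ is $1$, \eqref{trace} gives
\begin{equation}\label{HS}
\chi^2(q_a)\le\sum_{k=2}^n\|\overline M_a\Pi\|_{\HS}\,\|\overline M_{a^*}\Pi\|_{\HS}.
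\end{equation}

The $(x,y)$ entry of $\overline M_a\Pi$ is $\frac12\big(\overline M_a(x,y)-\overline M_a(x,\tau y)\big)$. Note that $\overline M_a(gx,gy)=\overline M_a(x,y)=\overline M_a(\tau x,\tau y)$. If neither $y_1$ nor $y_2$ occurs in $x$, then taking $g=(y_1\,y_2)$ shows that the entry is zero. If neither $x_1$ nor $x_2$ occurs in $y$, then taking $g=(x_1\,x_2)$ does the same. The set $G_k$ is invariant under $y\mapsto\tau y$, and $\overline M_a\ge0$. Thus $\|\overline M_a\Pi\|_{\HS}^2\le\frac12T_k(a)$, and the lemma follows from \eqref{HS}.
\end{proof}

Next we collect the facts that we need about a single walker. Let $K(x,y)$ be the probability that a walker started at site $x$ ends at site $y$, with no condition of survival. Put
$$
K^*(y)=\max_xK(x,y),\qquad\kappa=\sum_yK^*(y),\qquad H=\min(h,n).
$$

\begin{lemma}\label{onewalker}
\noindent i. $v(a^*)=v(a)$.

\noindent ii. From any site and any step, a walker makes on average at most $1+h$ further jumps.

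\noindent iii. $1\le\kappa\le m+1+\log(1+H)$.

\noindent iv. Assume that $h\ge2$. Let $O_0,\dots,O_t$ be fixed sets of $i\le\frac n2$ sites each, and start a walker uniformly outside of $O_0$. The probability that there is no step $s$ at which it jumps into $O_s$ is at most $(1+\frac{ih}{4n})^{-1}$.
\end{lemma}

\begin{proof}
i. Let $\mu_s$ be the mass picked up at step $s$. Then
$$
\mu_s=1+\sum_{r<s}\mu_r\Big(\frac1n-1_{\{a_r=a_s\}}\Big).
$$
So $v=\mathbf 1^TN^{-1}\mathbf 1$, where $N$ is lower triangular, with $N_{ss}=1$ and $N_{sr}=1_{\{a_r=a_s\}}-\frac1n$ for $r<s$. Up to reversing the indices, the matrix for $a^*$ is $N^T$.

ii. Deleting steps from the end of a schedule does not increase $v$. By (i), neither does deleting steps from the beginning. After its next jump the walker is uniformly distributed, so it then makes at most $h$ jumps on average.

iii. The lower bound holds because the rows of $K$ sum to $1$. The inactive sites contribute $m$ to $\kappa$. Rank the active sites by the steps of their last occurrences in $a$, earliest first. Let $y$ have rank $r$ and last occurrence $s$. A walker ending at $y$ must jump to $y$ at some step $\ge s$. Thus $nK(x,y)$ is at most the expected number of jumps at steps $\ge s$. This is at most $1+h$, by (ii). It is also at most $n/r$, because each such jump lands with probability $r/n$ on a site of rank at most $r$, and is then the last jump. Finally,
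$$
\sum_{r=1}^n\min\Big(\frac1r,\frac{1+h}n\Big)\le1+\min\big(\log(1+h),\log n\big).
$$

iv. Let the walker start uniformly on $[n]$ instead. Call its starting site and its landing sites \emph{draws}, the starting site being the draw of step $0$. A draw at step $s$ is \emph{bad} if it lies in $O_s$. Let $\epsilon$ be the probability that some draw is bad. Let $D$ be the number of draws, and let $D'$ be the number up to and including the first bad one, with $D'=D$ if none is bad.

Each draw is bad with conditional probability $i/n$, so $\epsilon=\frac inED'$. Also $ED=1+h$, and $E(D-D')\le\epsilon(1+h)$ by (ii). Hence $\epsilon\ge\frac in(1+h)(1-\epsilon)$. The probability in the statement is $(1-\epsilon)/(1-\frac in)$, and its reciprocal is at least
$$
\Big(1-\frac in\Big)\Big(1+\frac{i(1+h)}n\Big)\ge1+\frac{i(h-1)}{2n}\ge1+\frac{ih}{4n}.\qedhere
$$
\end{proof}

\section{Proof of Theorem \ref{upper}}\label{sec:upper}

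The schedules $a$ and $a^*$ have the same $m$ and $v$. So by Lemma \ref{reduction} it suffices to bound $\sum_kT_k$, where $T_k=T_k(a)$. When $k=n$ all of the sites are occupied and the walkers cannot survive, so $T_n=0$. Fix $2\le k\le n-1$, and put
$$
\alpha=\frac kn,\qquad\theta=1-\alpha,\qquad\gamma=\min\Big(\frac{kh}n,1\Big).
$$

For $x,y\in I_k$, let $\Gamma(x,y)$ be the directed graph on $[k]$ which has an arc $i\to j$ whenever $y_i=x_j$. Its components are paths and cycles. We count an isolated vertex as a path and a loop as a cycle. For such a graph $\Gamma$, let $p$ be the number of paths, $r$ the number of cycles, and $u$ the number of vertices on cycles. Thus $p\le k-u$.

The words $x$ and $y$ together contain $k+p$ sites. The pairs with a given graph $\Gamma$ form a single orbit of $S_n$, of size $(n)_{k+p}=(n)_k(n-k)_p$. Let $W(\Gamma)$ be the sum of $M(x,y)$ over this orbit. On the orbit, $\overline M_a=W(\Gamma)/(n)_{k+p}$. Let $X$ be uniform on $I_k$, and let $Y$ be the final position of the walkers started from $X$. Then $W(\Gamma)/(n)_k$ is the probability that they survive and $\Gamma(X,Y)=\Gamma$. Therefore, writing $\Gamma=\Gamma(X,Y)$,
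\begin{equation}\label{Tk}
T_k=E\Big[\frac{W(\Gamma)}{(n-k)_p};\ \text{survival},\ (X,Y)\in G_k\Big].
\end{equation}
The next two lemmas estimate the integrand and the probabilities in \eqref{Tk}. The first one loses a factor $\theta^{-p}$, and the second one recovers it.

\begin{lemma}\label{pointwise}
For every graph $\Gamma$ of the form $\Gamma(x,y)$,
$$
\frac{W(\Gamma)}{(n-k)_p}\le\theta^{-p}\,e^{-\frac{k^2}{2n}}\,(e\kappa)^r .
$$
\end{lemma}

\begin{proof}
The number $W(\Gamma)$ is a sum over $k$-tuples of trajectories which survive and have graph $\Gamma$. Each tuple is weighted by the product of the probabilities of the trajectories, given their starting sites.

From each cycle of $\Gamma$ discard one walker, along with all of the survival conditions that involve it. Summing over its trajectories, with both endpoints fixed, gives at most $K^*(y)$, where $y$ is its final site. This $y$ is also the starting site of the next walker on the cycle.

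We now sum over the remaining $k-r$ trajectories one at a time. We take the cycles first, and then the paths in order of decreasing length. For a cycle, we choose the site $y$, with weight $K^*(y)$. For a path, we choose the starting site of its first walker, with weight $1$. We then run the walkers of that component one after another, each starting where the previous one ended. Each stage is bounded as follows, uniformly in the earlier stages.

The choice of $y$ for a cycle contributes at most $\kappa$.

Suppose that $j$ paths have been completed, where $0\le j<p$. They contain at least $j(k-u)/p$ vertices. The starting and final sites determined so far must be distinct, apart from the identifications prescribed by $\Gamma$. Their number is at least $u+j(k-u)/p+j\ge jk/p+j$. The next path must start at a different site, so this choice contributes at most $n-j-jk/p$.

Consider the $i$-th walker to be run. It is not a loop of $\Gamma$, so it starts at an active site and jumps at least once. Its first jump has to avoid its own site and the current sites of the $i-1$ walkers run before it. Survival requires these $i$ sites to be distinct. So this walker contributes at most $1-\frac in$.

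We conclude that
$$
\frac{W(\Gamma)}{(n-k)_p}\le\kappa^r\prod_{j=0}^{p-1}\frac{n-j-jk/p}{n-k-j}\prod_{i=1}^{k-r}\Big(1-\frac in\Big).
$$
Since $p\le n-k$, we have $\frac{p-j}{n-k-j}\le\frac p{n-k}$. Hence
$$
\frac{n-j-jk/p}{n-k-j}=1+\frac kp\cdot\frac{p-j}{n-k-j}\le1+\frac k{n-k}=\frac1\theta .
$$
The second product is at most $\exp(-\frac{(k-r)^2}{2n})\le\exp(-\frac{k^2}{2n}+r)$.
\end{proof}

For $0\le j\le k$, define
$$
S(j)=\begin{cases}\min\big(\theta^{k-j},\,e^{-\frac{\gamma(k-1)}{16}+\frac j8}\big),&\text{if }h\ge2\text{ and }k\le\frac n2;\\
\theta^{k-j},&\text{otherwise.}\end{cases}
$$

\begin{lemma}\label{marked}
Let $\Gamma_0$ be a graph on $j$ of the vertices in $[k]$, whose components are $r_0$ cycles and $p_0$ paths. Consider the event that the walkers survive, that $\Gamma(X,Y)$ contains $\Gamma_0$, and that $\Gamma(X,Y)$ has no loop outside of $\Gamma_0$. Its probability is at most $\kappa^{r_0}n^{p_0}S(j)/(n)_j$.
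\end{lemma}

\begin{proof}
Call the $j$ walkers of $\Gamma_0$ marked. Their starting sites are uniform on $I_j$. To bound the probability that they produce the arcs of $\Gamma_0$, sum over all starting sites, distinct or not, and divide by $(n)_j$. A path contributes $n$, since $K$ is stochastic. A cycle of length $\ell$ contributes
$$
\Tr K^\ell=\sum_{x,y}K^{\ell-1}(y,x)K(x,y)\le\kappa .
$$
Now condition on the marked trajectories. We may assume that they survive among themselves. It remains to show that the conditional probability of the event is at most $S(j)$.

On the event, every unmarked walker starts at an active site. Condition on these starting sites too. Then the first jumps of the unmarked walkers take place at $k-j$ distinct, known steps. If the walkers have survived until one of these steps, then exactly $k$ sites are occupied, and the jump avoids them with probability $\theta$. This gives the bound $\theta^{k-j}$.

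If $h\ge2$ and $k\le\frac n2$, we may instead add the unmarked walkers one at a time. Given $i$ surviving trajectories, the next walker starts uniformly outside of their starting sites, and its jumps must avoid their current sites. By Lemma \ref{onewalker}(iv), this gives the bound $\prod_{i=j}^{k-1}(1+\frac{ih}{4n})^{-1}$. Since
$$
\log\Big(1+\frac{ih}{4n}\Big)\ge\log\Big(1+\frac{\gamma i}{4k}\Big)\ge\frac{\gamma i}{8k}
\quad\text{and}\quad\sum_{i=j}^{k-1}i\ge\frac{k(k-1)}2-jk,
$$
the product is at most $\exp(-\frac{\gamma(k-1)}{16}+\frac j8)$.
\end{proof}

We now insert these estimates in \eqref{Tk}. Decompose according to the union $\mathcal C$ of all of the cycles of $\Gamma$. The condition $(X,Y)\in G_k$ says that some arc begins in $\{1,2\}$ and some arc ends in $\{1,2\}$.

If $\mathcal C$ meets $\{1,2\}$, we apply Lemma \ref{marked} with $\Gamma_0=\mathcal C$. Otherwise, two such arcs, which may coincide, form a union of paths $\Lambda$ disjoint from $\mathcal C$. It has $d\in\{1,2\}$ arcs, $l\le4$ vertices, and hence $l-d$ components. There are $2$ choices of $\Lambda$ with $d=1$, and at most $4k^2$ with $d=2$. We then apply Lemma \ref{marked} with $\Gamma_0=\mathcal C\cup\Lambda$, noting that
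$$
\frac{n^{l-d}}{(n)_{u+l}}\le\frac{\theta^{-l}n^{-d}}{(n)_u}.
$$
Together with Lemma \ref{pointwise} and the inequality $p\le k-u$, this yields
\begin{equation}\label{Tk2}
T_k\le\sum_{\mathcal C}\frac{(e\kappa^2)^r}{(n)_u}\,R(u)\Big(1_{\{\mathcal C\text{ meets }\{1,2\}\}}+\frac2n+\frac{4k^2}{n^2}\Big),
\end{equation}
where
$$
R(u)=\max_{0\le l\le\min(4,k-u)}e^{-\frac{k^2}{2n}}\,\theta^{-(k-u)-l}S(u+l).
$$

We claim that $R(u)\le B\omega^u$, where
$$
(B,\omega)=\begin{cases}\big(Ce^{-\frac{\gamma k}{64}},\,e^{\frac1{32}}\big),&\text{if }k\le\frac n2;\\
\big(n^8e^{-\frac n8},\,1\big),&\text{if }k>\frac n2.\end{cases}
$$
The bound $S(j)\le\theta^{k-j}$ gives $R(u)\le\theta^{-8}e^{-k^2/2n}$. This settles the case $k>\frac n2$, because $\theta\ge\frac1n$. It also settles the case $k\le\frac n2$, $h<2$, because then $\frac{k^2}{2n}\ge\frac{\gamma k}4$. In the remaining case, take the geometric mean of the two bounds in $S(j)$, with weights $\frac34$ and $\frac14$. This gives
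$$
R(u)\le Ce^{-\frac{k^2}{2n}}\,\theta^{-\frac k4}\,e^{-\frac{\gamma k}{64}+\frac u{32}}.
$$
Since $\theta^{-1}\le e^{2\alpha}$ for $\alpha\le\frac12$, we have $\theta^{-k/4}\le e^{k^2/2n}$, and the claim follows.

The number of graphs $\mathcal C$ having $r_\ell$ cycles of length $\ell$, for each $\ell$, is $(k)_u/\prod_\ell\ell^{r_\ell}r_\ell!$. By symmetry, at most a fraction $2u/k$ of them meet $\{1,2\}$. Also $(k)_u/(n)_u\le\alpha^u$. We have
$$
\sum_{r_1,r_2,\dots}\ \prod_{\ell\ge1}\frac1{r_\ell!}\Big(\frac{e\kappa^2(\omega\alpha)^\ell}\ell\Big)^{r_\ell}=(1-\omega\alpha)^{-e\kappa^2},
$$
and inserting the factor $u=\sum_\ell\ell r_\ell$ multiplies this sum by $e\kappa^2\omega\alpha/(1-\omega\alpha)$. Thus \eqref{Tk2} gives
\begin{equation}\label{Tk3}
T_k\le CB\,(1-\omega\alpha)^{-e\kappa^2-1}\Big(\frac{\kappa^2}n+\frac{k^2}{n^2}\Big).
\end{equation}

It remains to sum over $k$. From here to the end of the section, constants may depend on $A$. We may assume that $n$ is large, since $\chi^2(q_a)\le n!$. The hypothesis and \eqref{vbounds} give $m^5\le An^2$. Hence $\kappa\le Cn^{\frac25}$ and $h\ge\frac12$. If $m\ge1$, then $h\le n$, and so $nH=v$. Therefore, by Lemma \ref{onewalker}(iii),
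\begin{equation}\label{rho}
\rho:=\frac{\kappa^2}{\sqrt{nH}}\le\frac{2m^2}{\sqrt v}+\frac{2(1+\log(1+H))^2}{\sqrt{nH}}\le\frac{2m^2}{\sqrt v}+\frac C{\sqrt n}\le C .
\end{equation}

For $k>\frac n2$, \eqref{Tk3} gives $T_k\le Cn^{e\kappa^2+10}e^{-n/8}$. These terms add up to at most $e^{-n/10}$.

For $k\le\frac n2$ we have $(1-\omega\alpha)^{-1}\le e^{2\alpha}$, so
$$
T_k\le C\Big(\frac{\kappa^2}n+\frac{k^2}{n^2}\Big)\exp\Big(-\frac{\gamma k}{64}+\frac{6\kappa^2k}n\Big).
$$
Let $\lambda=\sqrt{n/H}$. Then $1\le\lambda\le\sqrt{2n}$, $\gamma\ge\min(k/\lambda^2,1)$, and $\kappa^2/n=\rho/\lambda$. If $k\le\lambda^2$, the exponent is at most
$$
-\frac{k^2}{64\lambda^2}+\frac{6\rho k}\lambda\le-\frac{k^2}{128\lambda^2}+C .
$$
If $k>\lambda^2$, the exponent is at most $-\frac k{128}$, because $\kappa^2=o(n)$. Consequently
$$
\sum_{2\le k\le n/2}T_k\le C\Big(\frac{\kappa^2\lambda}n+\frac{\lambda^3}{n^2}\Big)\le C\Big(\rho+\frac1{\sqrt n}\Big).
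$$
Along with \eqref{rho} and Lemma \ref{reduction}, this proves the theorem.
\hfill$\square$

\section{Proof of Theorem \ref{onepass}}\label{sec:onepass}

The upper bound is the case $a=(1,\dots,n)$ of Theorem \ref{upper}. For the lower bound we will show that slightly too few cards end up near their starting positions.

We use the following inequality of Chatterjee \cite[Proposition 1.1]{C}. Let $F(\sigma)=\sum_i\varphi(i,\sigma^{-1}_i)$, where $0\le\varphi\le1$, and let $\overline F$ be its mean under $U_n$. Then $U_n(|F-\overline F|\ge y)\le2\exp(-y^2/(4\overline F+2y))$ for all $y>0$. In particular,
\begin{equation}\label{moments}
E^{U_n}(F-\overline F)^2\le C(1+\overline F),\qquad E^{U_n}(F-\overline F)^4\le C(1+\overline F)^2 .
\end{equation}

Throughout this section $a=(1,\dots,n)$. The matrix $Q$ is symmetric, because $a^*$ is a renumbering of $a$. Under $Q$, the position of a given card is a Markov chain with the symmetric transition matrix $J(i,j)=q_n(\sigma^{-1}_i=j)$. Let $e_1,\dots,e_n$ be the orthonormal polynomials for counting measure on $[n]$, with $e_k$ of degree $k-1$.

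\begin{lemma}\label{onecard}
For $2\le k\le n$, one has $Je_k=\beta_ke_k$, where $\beta_k\le\frac{e-3}n+\frac{Ck^2}{n^2}$.
\end{lemma}

\begin{proof}
For $k$ walkers with a uniform starting word $X\in I_k$ and final position $Y$, put
$$
\pi=P(\text{survival},\ Y_1=X_1),\qquad\pi'=P(\text{survival},\ Y_2=X_1).
$$
Fix a card $c$, and let $f=\binom{\sigma^{-1}_c-1}{k-1}=\sum_{x:\,x_k=c}1_x$. By \eqref{intertwine}, modulo $V_{k-1}$ the function $Qf$ equals the combination of the $1_y$ with coefficients $\sum_{x:\,x_k=c}\overline M_a(x,y)$. By symmetry, this coefficient is $\pi$ if $y_k=c$, it is $\pi'$ if $c$ occurs elsewhere in $y$, and it takes a single value on the words not containing $c$. The functions $\sum_{y\ni c}1_y$ and $\sum_{y\not\ni c}1_y$ are constant. Hence $Qf-(\pi-\pi')f\in V_{k-1}$.

This difference depends only on $\sigma^{-1}_c$, so it equals its conditional expectation given $\sigma_c^{-1}$, under $U_n$. For $x\in I_{k-1}$, the conditional expectation of $1_x$ is constant if $c\notin x$. If $c=x_j$, it is a multiple of $\binom{\sigma^{-1}_c-1}{j-1}\binom{n-\sigma^{-1}_c}{k-1-j}$. So the difference is a polynomial in $\sigma^{-1}_c$ of degree at most $k-2$. Thus $J$ is triangular on polynomials. Being symmetric, it has the $e_k$ as eigenvectors, and $\beta_k=\pi-\pi'$.

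A surviving walker returns to its starting site $x$ only along a route $x\to x_1\to\cdots\to x_j\to x$, with $j\ge1$ and $x<x_1<\cdots<x_j$. Hence
$$
\pi\le\frac1n\sum_{x=1}^n\frac1n\Big(\big(1+\tfrac1n\big)^{n-x}-1\Big)=\frac{(1+\frac1n)^n-2}n\le\frac{e-2}n .
$$

To estimate $\pi'$, consider the following experiment. Run walkers $2,\dots,k$ one after another, from independent uniform sites. Then run walker $1$ from the final site of walker $2$. Since $(n)_k\le n^k$, the number $n\pi'$ is at least the probability that these $k$ trajectories have distinct starting sites and survive.

This happens whenever all of the draws are distinct, the draws being the $k-1$ uniform starting sites and all of the landing sites. Indeed, the only site then shared by two walkers is $Y_2=X_1$. Walker $2$ makes its last jump at a step later than $Y_2$, and by then walker $1$ has left that site.

A walker makes more than $j$ jumps only if its first $j$ landing sites are increasing, which has probability at most $1/j!$. So the total number $D$ of draws satisfies $ED^2\le Ck^2$. The probability that some draw repeats an earlier one is at most $\sum_dP(D\ge d)\frac{d-1}n\le Ck^2/n$. Therefore $\pi'\ge\frac1n(1-Ck^2/n)$, and the lemma follows.
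\end{proof}

Let $w=L\sqrt n$, where $L$ is a large constant. Let $\varphi(i,j)=e^{-(i-j)^2/w^2}$, and let $F$ be the corresponding statistic. The matrix $\varphi$ is positive semidefinite. So the numbers $\varphi_k=\langle e_k,\varphi e_k\rangle$ are nonnegative, and their sum is $n$. Moreover $\varphi_1=\overline F\le1+2w$. The operator
$$
(\mathcal Lf)(i)=i(n-i)\big(f(i)-f(i+1)\big)+(i-1)(n-i+1)\big(f(i)-f(i-1)\big)
$$
is symmetric and triangular on polynomials. Comparing leading coefficients shows that $\mathcal Le_k=k(k-1)e_k$. Hence
$$
\sum_kk(k-1)\varphi_k=\Tr(\mathcal L\varphi)=2\big(1-e^{-1/w^2}\big)\sum_ii(n-i)\le\frac{n^3}{3w^2}.
$$
Since $E^{q_n}F=\Tr(J\varphi)$, Lemma \ref{onecard} gives
$$
E^{q_n}F-\overline F=\sum_{k\ge2}\beta_k\varphi_k\le(e-3)\Big(1-\frac{\varphi_1}n\Big)+\frac C{L^2}.
$$
As $3-e>\frac14$, we may fix $L$ so that the right hand side is at most $-\frac14$ for all large $n$.

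Write $f=n!\,q_n-1$ and $G=F-\overline F$, and take norms with respect to $U_n$. Then $\|f\|_2\le Cn^{-\frac14}$ by Theorem \ref{upper}, and $\|G^2\|_2\le C\sqrt n$ by \eqref{moments}. For any $y>0$ we have $|G|\le y+G^2/y$, so
$$
\frac14\le|E^{U_n}(fG)|\le y\|f\|_1+\frac{Cn^{\frac14}}y .
$$
Taking $y=8Cn^{\frac14}$ gives $2\|q_n-U_n\|_{\TV}=\|f\|_1\ge(64C)^{-1}n^{-\frac14}$.
\hfill$\square$

\section{Proof of Theorem \ref{criterion}}\label{sec:criterion}

Let $\sigma$ be the deck produced by the schedule $a$ and the random labeling $g$, and let $Z$ be the set of the $m$ cards which are never moved. For $w\ge1$, put
$$
F_w(\sigma)=\#\{i:|\sigma^{-1}_i-i|\le w\}.
$$
Under $U_n$ this has mean $\overline F_w\le2w+1$. By \eqref{moments}, its variance is at most $C_0w$, for an absolute constant $C_0$.

\begin{lemma}\label{displacement}
If $z$ does not occur in $a$, then $E\big(\sigma^{-1}_{g(z)}-g(z)\big)^2\le v$.
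\end{lemma}

\begin{proof}
For each $c$, give the card $g(c)$ the new name $c$. The deck then starts from $U_n$, the cards $a_1,\dots,a_t$ are moved, and we must estimate the displacement of card $z$.

For $b\ne z$, let $f_b=1_{bz}-\frac12$, where $bz$ is a word of length two. The function $f=\sum_{b\ne z}f_b$ is the position of $z$ minus $\frac{n+1}2$. In $L^2(U_n)$ we have $\|f\|^2=\frac{n^2-1}{12}$ and, by symmetry, $\langle f,f_b\rangle=\frac{\|f\|^2}{n-1}$. By \eqref{replace},
$$
P_bf_b=\frac1n\sum_{c\ne b,z}f_c,\qquad P_cf_b=f_b\quad(c\ne b,z).
$$
So $P_{a_1}\cdots P_{a_t}f$ is a combination of the $f_b$ whose coefficients add up to $n-1-\epsilon$. Here $\epsilon$ is the sum over $b\ne z$ of the probability that a walker started at $b$, and following $a^*$, ever jumps to $z$ or to its own current site. Thus $\epsilon\le\frac2nv(a^*)=\frac{2v}n$. Since $U_n$ is invariant, the mean square displacement is
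$$
2\|f\|^2-2\langle f,P_{a_1}\cdots P_{a_t}f\rangle=\frac{2\epsilon\|f\|^2}{n-1}\le\frac{(n+1)v}{3n}\le v.\qedhere
$$
\end{proof}

We will compare $\sigma$ with a deck which is known to be mixed. Let $\sigma'$ be obtained from $\sigma$ by giving the cards of $Z$ uniformly random distinct positions, while keeping the relative order of the other cards. Moving the cards of $Z$ in turn, pass after pass, is an irreducible, aperiodic, doubly stochastic chain on the decks with that relative order. So the law of $\sigma'$ is a limit of measures $q_{a'}$ with $m(a')=0$. By Theorem \ref{upper}, it is within $Cn^{-\frac14}$ of $U_n$ in total variation.

\begin{lemma}\label{shift}
Assume that $m\to\infty$, $m\le\frac n2$ and $1\le w=o(n)$. Then
$$
P\Big(F_w(\sigma)<F_w(\sigma')+\frac m2\Big)\le\frac{4v}{w^2}+o(1).
$$
\end{lemma}

\begin{proof}
Let $N(j)$ and $N'(j)$ be the numbers of cards of $Z$ among the first $j$ positions of $\sigma$ and of $\sigma'$. We first show that, in probability,
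\begin{equation}\label{spread}
\max_j\Big|N(j)-\frac{mj}n\Big|+\max_j\Big|N'(j)-\frac{mj}n\Big|=o(m).
\end{equation}
The counting function of a uniformly random $m$-subset of $[n]$ has this property, by Chebyshev's inequality at finitely many points and monotonicity. This covers $N'$, and it also covers the initial positions of the cards of $Z$. By Lemma \ref{displacement} and \eqref{vbounds}, the expected number of cards of $Z$ displaced by more than $nm^{-\frac14}=o(n)$ is at most $m^{\frac12}$. So $N$ has the property too.

A card $i\notin Z$ has the same rank in both decks among the cards outside of $Z$. That is, $\sigma^{-1}_i-N(\sigma^{-1}_i)=\sigma'^{-1}_i-N'(\sigma'^{-1}_i)$. By \eqref{spread}, and since $1-\frac mn\ge\frac12$,
$$
\Delta:=\max_{i\notin Z}|\sigma^{-1}_i-\sigma'^{-1}_i|=o(m)\quad\text{in probability}.
$$

Now $F_w(\sigma)-F_w(\sigma')\ge m-B_1-B_2-B_3$, where
$$
\begin{aligned}
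B_1&=\#\{i\in Z:|\sigma^{-1}_i-i|>w\},\\
B_2&=\#\{i\in Z:|\sigma'^{-1}_i-i|\le w\},\\
B_3&=\#\{i:w-\Delta<|\sigma'^{-1}_i-i|\le w\}.
\end{aligned}
$$
By Lemma \ref{displacement}, $EB_1\le mv/w^2$, so
\begin{equation}\label{B1}
P\Big(B_1>\frac m4\Big)\le\frac{4v}{w^2}.
\end{equation}
Next, $EB_2\le m(2w+1)/n=o(m)$. Finally, fix $\delta>0$. In a uniform deck, the expected number of cards whose displacement has modulus in $(w-\delta m,w]$ is at most $2\delta m+2$. Since $\sigma'$ is asymptotically uniform and $\delta$ is arbitrary, $B_3=o(m)$ in probability.
\end{proof}

We state the main lower bound in a form which also applies to random schedules.

\begin{proposition}\label{test}
Let $m_n,v_n\ge1$ satisfy $m_n^4/v_n\to\infty$. There are sets $E_n\subset S_n$ such that $U_n(E_n)\to0$, and such that $q_a(E_n)\to1$ uniformly over the schedules with $m\ge m_n$ and $v\le v_n$.
\end{proposition}

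\begin{proof}
We may assume that $m_n\le n$ and, by \eqref{vbounds}, that $v_n\le n^2/m_n$. Since $m_n\to\infty$, we can choose $w$ with $\sqrt{v_n}=o(w)$, $w=o(m_n^2)$ and $w=o(n)$. Let $E_n=\{F_w\ge\overline F_w+\frac{m_n}4\}$. By Chebyshev's inequality, $U_n(|F_w-\overline F_w|\ge\frac{m_n}4)\to0$, and so $U_n(E_n)\to0$.

Consider any sequence of schedules as in the statement. If $m\le\frac n2$, then by Lemma \ref{shift}, with probability tending to $1$,
$$
F_w(\sigma)\ge F_w(\sigma')+\frac{m_n}2\ge\overline F_w+\frac{m_n}4 .
$$
If $m>\frac n2$, we use \eqref{B1}, which holds for all $m\ge1$. With probability tending to $1$ it gives $F_w(\sigma)\ge\frac{3m}4$, and this exceeds $\overline F_w+\frac{m_n}4$ because $\overline F_w=o(n)$.
\end{proof}

We can now prove the theorem. By passing to subsequences, we may assume that $m^4/v\to\zeta\in[0,\infty]$. If $\zeta=0$, the distance tends to $0$ by Theorem \ref{upper}. If $\zeta=\infty$, it tends to $1$ by Proposition \ref{test}. It remains to show that for $0<\zeta<\infty$ the distance stays bounded away from both $0$ and $1$.

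By Theorem \ref{upper}, the density $f=n!\,q_a$ is bounded in $L^2(U_n)$. The Paley--Zygmund inequality gives
$$
1-\|q_a-U_n\|_{\TV}=E^{U_n}\min(f,1)\ge\tfrac12U_n\big(f\ge\tfrac12\big)\ge\frac1{8\|f\|_2^2}.
$$
So the distance is bounded away from $1$.

By \eqref{vbounds}, $m=O(n^{\frac25})$ and $m\to\infty$. Take $w=L\sqrt v$, with $L$ a large constant. Then $w=O(m^2)=o(n)$, so Lemma \ref{shift} applies. Also
$$
\frac m{2\sqrt w}\to\delta:=\frac{\zeta^{\frac14}}{2\sqrt L},
$$
and $\delta<1$ when $L$ is large. Let $y=2\sqrt{C_0}$, so that $U_n(|F_w-\overline F_w|\le y\sqrt w)\ge\frac34$. Let $\psi$ be the function $(F_w-\overline F_w)/\sqrt w$, truncated to the interval $[-y-1,y+1]$.

When $F_w(\sigma)\ge F_w(\sigma')+\frac m2$, we have $\psi(\sigma)\ge\psi(\sigma')$. If in addition $|F_w(\sigma')-\overline F_w|\le y\sqrt w$, then $\psi(\sigma)\ge\psi(\sigma')+\delta-o(1)$. Therefore
$$
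E\psi(\sigma)-E\psi(\sigma')\ge\delta\Big(\frac34-\frac4{L^2}\Big)-\frac{8(y+1)}{L^2}-o(1).
$$
For large fixed $L$, the right hand side has a positive limit. The left hand side is at most $2(y+1)\|q_a-U_n\|_{\TV}+o(1)$. So the distance is bounded away from $0$.
\hfill$\square$

\section{Proofs of Corollaries \ref{window}, \ref{hitting} and \ref{public}}\label{sec:cor}

\noindent\emph{Proof of Corollary \ref{window}.}
The schedule is $(1,\dots,n-m_n)$, and it satisfies $n-m_n\le v\le2n$. Apply Theorem \ref{criterion}.
\hfill$\square$
\medskip

\noindent\emph{Proof of Corollary \ref{hitting}.}
The law of the stopped sequence of cards is invariant under renumbering. So the law of the deck is the average of $q_a$ over the stopped sequence $a$, and every such $a$ has $m=m_n$. The last assertion of the corollary now follows from Theorem \ref{upper} by convexity.

For the other two assertions we estimate $v$. Let $a_1,a_2,\dots$ be independent and uniform. Let $\mu_s$ be the mass picked up at step $s$, and let $\Sigma_s$ be the sum of the squares of the masses after step $s$. Given the past, $\mu_s$ has mean $1$ and second moment $\Sigma_{s-1}/n$. A direct calculation gives
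$$
\Sigma_s=\Sigma_{s-1}-\big(1+\tfrac1n\big)\mu_s^2+2\mu_s .
$$
Hence $E\Sigma_s\le(1-\frac1n)E\Sigma_{s-1}+2$. Since $\Sigma_0=n$, we get $E\Sigma_s\le2n$ and $E(\mu_s-1)^2\le1$. The $\mu_s-1$ are martingale differences, so
\begin{equation}\label{viid}
E\big(v(a_1,\dots,a_t)-t\big)^2\le t .
\end{equation}

By the usual coupon collector estimates, with probability tending to $1$ the stopping time is at most $2n\log n$. If $m_n\le\sqrt n$, then with probability tending to $1$ it is also at least $\frac13n\log n$. As $v$ is nondecreasing in $t$, \eqref{viid} shows that, with probability tending to $1$, the stopped sequence has $v\le3n\log n$, and also $v\ge\frac14n\log n$ if $m_n\le\sqrt n$. The first assertion follows from Theorem \ref{upper}, and the second from Proposition \ref{test}.
\hfill$\square$
\medskip

\noindent\emph{Proof of Corollary \ref{public}.}
Let $g$ and $g'$ be independent and uniform, and write $P^g=P_{g(1)}\cdots P_{g(n)}$. Let $a=(1,\dots,n,n,\dots,1)$. Both $P^g(P^g)^T$ and $(P^g)^TP^g$ have expectation $Q_a$, which is symmetric. By invariance under renumbering, all of the rows of $P^gP^{g'}$ have the same expected squared norm. Therefore, by \eqref{trace},
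$$
1+E\chi^2(p_{g,g'})=E\Tr\big((P^g)^TP^gP^{g'}(P^{g'})^T\big)=\Tr(Q_a^2)=1+\chi^2(q_a).
$$
Since $m(a)=0$, Theorem \ref{upper} gives $E\chi^2(p_{g,g'})\le Cn^{-\frac12}$. The corollary follows from the Cauchy--Schwarz inequality.
\hfill$\square$

\end{document}
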